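# Variance Spending for Predictive Regressions with Endogenous Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper develops inference for predictive regressions in which the predictors and the volatility may both depend on past errors. We construct an instrumental variable estimator of all coefficients, including the intercept, whose normalized error is asymptotically standard normal. No model for volatility is needed, and the predictors need only grow subexponentially. The estimator converges at the OLS rate for stationary, mildly integrated and nearly integrated predictors, and it is asymptotically equivalent to OLS in stable designs. For hypotheses on the slopes we give two tests. One has exact asymptotic size and loses an arbitrarily slowly diverging factor in rate. The other may be conservative and loses none. We prove that this choice is forced: with an unknown intercept and endogenous volatility, every test of exact asymptotic size has trivial power against $1/T$ alternatives in the local-to-unity model.

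## 1 Introduction

Predictive regressions are the usual tool for asking whether variables such as valuation ratios forecast returns. Two features of the data make the conventional $t$-test unreliable. The predictors are persistent, with innovations that are correlated with returns (Stambaugh, 1999). Volatility is also persistent, and it responds to past returns. In both cases the variance of the regression score remains random in the limit and depends on the score itself.

Several methods address the first feature. IVX (Phillips and Magdalinos, 2009; Kostakis et al., 2015) gives $\chi^2$ tests at a reduced rate of convergence. It has been extended to deterministic changes in volatility (Demetrescu et al., 2023) and to heavy-tailed fractional predictors (Kasparis, 2026). Breitung and Demetrescu (2015) attain the optimal $1/T$ rate for a nearly integrated predictor when volatility varies exogenously.

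For the second feature, Choi et al. (2016) and Ibragimov et al. (2024) combine the Cauchy estimator (So and Shin, 1999) with a volatility correction. Both treat a single coefficient. The former needs high-frequency data, and the latter needs bounded volatility that a kernel can estimate.

Our starting point is Ibragimov, Kim and Skrobotov (2025), henceforth IKS. Their main result is that a studentized Cauchy statistic is asymptotically standard normal for essentially any single predictor, provided that volatility converges to a process independent of the innovations' partial sums. Their Wald test also needs persistent predictors to be exogenous, and they leave inference on a subset of coefficients open. They remove an intercept by differencing, which lowers the rate and makes the test inconsistent for a random walk predictor.

A parallel literature on adaptively collected data obtains normal limits from predictable weights. Deshpande et al. (2018), Khamaru et al. (2021) and Ying et al. (2023) assume a constant error variance and lose at least logarithmic factors in rate. Leiner et al. (2026) treat more general estimands but need a known sampling policy.

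This paper obtains four results.

1. Convergence and exogeneity of volatility can be dropped from the main result of IKS, at the price of one auxiliary normal draw (Proposition 3.1).
2. A nonrandomized estimator of the whole coefficient vector has a standard normal pivot under endogenous volatility and any number of endogenous predictors. It attains the OLS rate, with no logarithmic loss, in all regular designs, and is equivalent to OLS in stable ones (Proposition 3.2).
3. Any subset of coefficients can be tested in the presence of an intercept, either with exact size and an arbitrarily small loss in rate, or with controlled size and no loss (Proposition 4.1).
4. No test has both exact size and the OLS rate (Proposition 4.2).

Several ingredients are borrowed. Choosing weights so that a martingale accumulates a fixed variance goes back to Lai and Siegmund (1983) and Fisher (1998), and is used by Choi et al. (2016) and Hadad et al. (2021). Ying et al. (2023) top up a variance in a related way. Section 4 uses the power enhancement of Fan et al. (2015) and the conditional rejection probabilities of Müller and Schäfer (2001). Chen and Andrews (2023) prove a limitation of similar spirit for conditional inference in adaptive experiments. To our knowledge, the alignment of instruments that delivers the OLS rate and the impossibility result are new.

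The results are asymptotic, and we report no simulations. In unstable designs we attain the optimal rate but do not optimize the constant.

Section 2 sets out the model. Section 3 constructs the estimator, Section 4 treats intercepts and subsets of coefficients, and Section 5 concludes. Proofs are in the Appendix.

## 2 Predictive Regressions and Sign Instruments

### 2.1 Model and Assumptions

All processes are adapted to a filtration $(\mathcal F_t)$, and *predictable* means $\mathcal F_{t-1}$-measurable. We consider
$$
y_t=\alpha+\beta'x_{t-1}+u_t=z_t'\theta+u_t,\qquad t=1,\dots,T,
$$
with $E(u_t|\mathcal F_{t-1})=0$ and $v_t^2=E(u_t^2|\mathcal F_{t-1})$. Any predictable $z_t\in\mathbb R^d$ is allowed, with or without a constant. The data-generating process may change with $T$, provided that $d$ is fixed and $\theta$ is bounded. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order. Put $\eta=T^{-1/2}\log T$.

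**Assumption 2.1.** For some $\kappa\in(0,1]$:

(a) $T^{-1}\sum_t E(|u_t|^{2+\kappa}|\mathcal F_{t-1})=O_p(1)$;

(b) $\max_t v_t^{-1}=O_p(1)$;

(c) $\log(1+\sum_t|z_t|^2)=O_p(T^{1-\kappa})$.

Volatility need not converge, be smooth, or be independent of anything. Condition (c) excludes only predictors of nearly exponential growth. The next assumption is needed for power only.

**Assumption 2.2.** There are nonrandom matrices $D=D_T$ with $\|D^{-1}\|=O(1)$ such that $\tilde z_t=D'^{-1}z_t$ satisfies the following.

(a) $\big(\sum_{t\le Tr}\tilde z_t\tilde z_t',\ \sum_{t\le Tr}\tilde z_t\tilde z_t'v_t^2\big)\Rightarrow(Q(r),\Omega(r))$ on $[0,1]$. The limits are continuous, and their increments over each interval are almost surely positive definite.

(b) $\sum_t(1+v_t^2)|\tilde z_t|^2\,1\{|\tilde z_t|>\epsilon\eta\}\to_p0$ for each $\epsilon>0$.

We then call the design *regular*, and $D$ is the rate of OLS. We call it *stable* if, in addition, $Q(r)=rQ$ and $\Omega(r)=r\Omega$ with $Q,\Omega$ nonrandom. Three cases are standard.

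- Stationary ergodic $(z_t,v_t)$ with $E(1+v_t^2)|z_t|^2<\infty$ and nonsingular moment matrices is stable, with $D=T^{1/2}I$.
- Take an intercept, constant volatility, and a predictor with root $1+c/T^\rho$, where $c<0$ and $0<\rho<1$. If its innovations are i.i.d. with more than two moments, the design is stable with $D=\mathrm{diag}(T^{1/2},T^{(1+\rho)/2})$ (Phillips and Magdalinos, 2007).
- Suppose that $v_{[Tr]}$ and the normalized $x_{[Tr]}$ converge jointly, and that the limit of the predictors stays in no affine hyperplane over any interval. The design is then regular, whatever the dependence between the limits and the errors. This covers nearly integrated predictors with leverage effects.

### 2.2 The Cauchy Test

Let $x_t$ be scalar and $\alpha=0$. Write $u_t=v_t\varepsilon_t$, where $\varepsilon_t$ is a martingale difference with unit conditional variance, and let $\hat u_t$ be the OLS residuals. IKS assume:

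- (C1) $T^{-1}\sum_tE(\varepsilon_t^21\{|\varepsilon_t|\ge\epsilon\sqrt T\}|\mathcal F_{t-1})\to_p0$ for each $\epsilon>0$;
- (C2) $(\sum_t x_{t-1}u_t)^2=o_p(T\sum_t x_{t-1}^2)$;
- (C3) $(T^{-1/2}\sum_{t\le Tr}\mathrm{sign}(x_{t-1})\varepsilon_t,\ v_{[Tr]})\Rightarrow(W,\sigma)$, with $\int_0^1\sigma^2>0$;
- (C4) $W$ and $\sigma$ are independent.

Their Proposition 3.4 shows that $\sum_t\mathrm{sign}(x_{t-1})y_t/(\sum_t\hat u_t^2)^{1/2}\to_d\mathbb N(0,1)$ if $\beta=0$. If $\beta\ne0$, the test is consistent whenever $T^{-1/2}\sum_t|x_{t-1}|\to_p\infty$. Without (C4) the null limit is in general not normal.

## 3 Inference by Variance Spending

### 3.1 A Single Predictor

Instead of dividing by a random variance, we spend a fixed one. Let $\zeta\sim\mathbb N(0,1)$ be independent of the data, and put
$$
w_t=\exp\Big(-\frac1{2T}\sum_{s<t}\hat u_s^2\Big),\qquad
\psi_T=\frac1{\sqrt T}\sum_{t=1}^Tw_t\,\mathrm{sign}(x_{t-1})y_t+w_{T+1}\zeta .
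$$
Here $w_t^2$ is the variance still unspent at date $t$.

**Proposition 3.1.** *Let (C1) and (C2) hold, and let $\max_tv_t=O_p(1)$.*

*(a) If $\beta=0$, then $\psi_T\to_d\mathbb N(0,1)$.*

*(b) If $\beta\neq0$, then $|\psi_T|\to_p\infty$ whenever $T^{-1/2}\sum_t|x_{t-1}|\to_p\infty$.*

Since (C3) implies $\max_tv_t=O_p(1)$, these hypotheses are strictly weaker than those of IKS. The construction below dispenses with the auxiliary draw and handles several regressors.

### 3.2 Several Regressors

Put $n=T-\lfloor T/\log T\rfloor$ and $n_j=\lfloor2^{-j}n\rfloor$. For $j\ge1$ let $B_j=\{n_j+1,\dots,n_{j-1}\}$. Thus $B_1$ is roughly the second half of the sample, $B_2$ the second quarter, and so on. Define recursive residuals by
$$
G_t=I+\sum_{s\le t}z_sz_s',\qquad \hat\theta_t=G_t^{-1}\sum_{s\le t}z_sy_s,\qquad e_t=y_t-z_t'\hat\theta_t .
$$
We build predictable instruments $h_t\in\mathbb R^d$ in chronological order, keeping track of
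$$
\Gamma_t=\sum_{s\le t}h_sz_s',\qquad H_t=\sum_{s\le t}h_sh_s'e_s^2 .
$$
Choices that are not unique are made by a fixed measurable rule.

**Step 1 (alignment).** At the start of $B_j$, let $V_j=2^{j+1}\sum_{t\in B_{j+1}}z_tz_t'e_t^2$. If $V_j$ is singular, set $K_j=0$. Otherwise let $O_j$ be the orthogonal factor in the polar decomposition of $\Gamma_{n_j}V_j^{-1/2}$, and set $K_j=O_jV_j^{-1/2}$. Then
$$
K_j'K_j=V_j^{-1},\qquad K_j^{-1}\Gamma_{n_j}\ \text{is symmetric and positive semidefinite.}\tag{1}
$$

**Step 2 (spending).** For $t\in B_j$, set $h_t=\lambda_tK_jz_t$, where
$$
\lambda_t=\min\{1,\eta/|K_jz_t|\}\;1\{H_{t-1}\preceq2^{1-j}I\}.
$$

**Step 3 (completion).** For $t>n$, if the smallest eigenvalue of $H_{t-1}$ is below one, let $h_t$ be $\eta$ times a corresponding unit eigenvector. Otherwise set $h_t=0$.

Steps 2 and 3 force $H_T\to_pI$, with the last observations playing the role of $\zeta$. The rotation in Step 1 prevents the contributions of different blocks to $\Gamma_T$ from cancelling. Put
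$$
S_T=\sum_{t=1}^Th_t(y_t-z_t'\theta),\qquad \tilde\theta=\Gamma_T^{-1}\sum_{t=1}^Th_ty_t,
$$
so that $S_T=\Gamma_T(\tilde\theta-\theta)$ whenever $\Gamma_T$ is invertible.

**Proposition 3.2.** *Let Assumption 2.1 hold.*

*(a) $S_T\to_d\mathbb N(0,I_d)$.*

*(b) If the design is regular, then $\|D\Gamma_T^{-1}\|=O_p(1)$. In particular, $D(\tilde\theta-\theta)=O_p(1)$.*

*(c) If the design is stable, then $D(\tilde\theta-\hat\theta_{\mathrm{OLS}})\to_p0$ and $D(\Gamma_T'\Gamma_T)^{-1}D'\to_pQ^{-1}\Omega Q^{-1}$.*

Part (a) gives a confidence ellipsoid with exact asymptotic coverage, and by (b) its size is of the OLS order in every direction. Some regularity is needed for (b), since Khamaru et al. (2021) show that a logarithmic loss is unavoidable over all adaptive designs.

Now partition $\theta=(\theta_1',\theta_2')'$ and $z_t=(z_{1t}',z_{2t}')'$, with $\theta_1\in\mathbb R^q$. Any linear hypothesis can be reduced to $H_0:\theta_1=0$. Let $\Theta_0=\{\vartheta:\vartheta_1=0\}$, and put
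$$
W_T=\min_{\vartheta\in\Theta_0}\Big|\sum_th_t(y_t-z_t'\vartheta)\Big|^2,\qquad
\Lambda_T=\min_{\vartheta\in\Theta_0}|D(\theta-\vartheta)| .
$$
Thus $\Lambda_T$ is the distance from the null on the OLS scale. Let $W_T^{\mathrm{OLS}}$ be the OLS Wald statistic with the covariance estimator of White (1980).

**Corollary 3.3.** *Let Assumption 2.1 hold.*

*(a) Under $H_0$, $W_T\le|S_T|^2\to_d\chi^2_d$, with equality if $q=d$.*

*(b) If the design is regular, then $W_T^{1/2}\ge\Lambda_T/\|D\Gamma_T^{-1}\|-|S_T|$ with probability tending to one.*

*(c) If the design is stable and $\Lambda_T=O(1)$, then $W_T=W_T^{\mathrm{OLS}}+o_p(1)$.*

Without nuisance coefficients, $W_T$ therefore has exact size, the OLS rate, and OLS power in stable designs. In particular, the joint test of IKS does not require exogenous predictors once their instruments are replaced by $h_t$.

## 4 Extensions

### 4.1 An Intercept and Subsets of Coefficients

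Let $1\le q<d$ and $G_{2t}=I+\sum_{s\le t}z_{2s}z_{2s}'$.

**Assumption 4.1.** $G_{2T}^{-1/2}\sum_tz_{2t}u_t=O_p(1)$ and $\sum_{t>n}z_{2t}'G_{2T}^{-1}z_{2t}\to_p0$.

This restricts only the nuisance regressors. It holds automatically when the intercept is the only one, and it holds whenever they are regular.

Choose a positive sequence $\delta=\delta_T\to0$, and put $t_0=\lfloor\delta T\rfloor$. At date $t_0$, choose a $d\times q$ matrix $N$ with $N'N=I$ and $N'\sum_{t\le t_0}h_tz_{2t}'=0$. Let
$$
A_t=N'\sum_{s\le t}h_sz_{2s}',\qquad
\tau=\min\{t\in(t_0,n]:\|A_tG_{2t}^{-1/2}\|>\delta\},
$$
with $\tau=n+1$ if there is no such date. For $t\le n$, put $k_t=N'h_t\,1\{t_0<t<\tau\}$. Extend $(k_t)$ to $t>n$ by Step 3, using $\sum_{s<t}k_sk_s'e_s^2$ in place of $H_{t-1}$. The $k_t$ are predictable, because $A_t$ and $G_{2t}$ are. Finally, let
$$
R_T=\sum_{t=1}^Tk_t(y_t-z_t'\bar\theta),
$$
where $\bar\theta$ minimizes $\sum_t(y_t-z_t'\vartheta)^2+|\vartheta|^2$ over $\Theta_0$.

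Fix a level $\gamma\in(0,1)$. Define $cv$ and $cv^+$ by $P(\chi_q^2>cv)=\gamma$ and $P(\chi^2_d>cv^+)=P(\chi_q^2>2cv)$. Let $W_T^+$ be the statistic $W_T$ computed afresh from the observations $t>n_1$.

- **Test E** (exact) rejects if $|R_T|^2+\delta W_T>cv$.
- **Test C** (possibly conservative) rejects if $\tau>n_1$ and $|R_T|^2>cv$, or if $\tau\le n_1$ and $W_T^+>cv^+$.

**Proposition 4.1.** *Let Assumptions 2.1 and 4.1 hold.*

*(a) Under $H_0$, the rejection probability of Test E tends to $\gamma$, and that of Test C has upper limit at most $\gamma$.*

*(b) If the design is regular, Test C is consistent whenever $\Lambda_T\to\infty$, and Test E is consistent whenever $\delta_T\Lambda_T^2\to\infty$.*

*(c) Let the design be stable and $\Lambda_T=O(1)$. There is a sequence $\underline\delta_T\to0$, depending on the data-generating process, with the following property. If $\delta_T\ge\underline\delta_T$, both tests agree with the test $W_T^{\mathrm{OLS}}>cv$ with probability tending to one.*

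For a predictor with root $1+c/T^\rho$, the differenced statistic of IKS diverges at rate $T^{(1-\rho)/2}$, or at best $T^{1/2}$. Test C detects every slope with $T^{(1+\rho)/2}|\beta|\to\infty$, including when $\rho=1$. Test E does so up to the factor $\delta_T^{-1/2}$, which may diverge as slowly as desired.

**Remark 4.1.** Predictors with infinite variance are covered by (a), but they need not be regular. Suppose that $\max_tv_t=O_p(1)$ and that $\sum_t|z_t|^2$ grows at most polynomially. Then $(\hat\theta_T-\theta)'G_T(\hat\theta_T-\theta)=O_p(\log T)$ by (A.1) below. Hence either test may also reject when
$$
\min_{\vartheta\in\Theta_0}(\hat\theta_T-\vartheta)'G_T(\hat\theta_T-\vartheta)>\log^2T,
$$
with no change in asymptotic size. By the triangle inequality, it is then consistent in any design for which $\min_{\vartheta\in\Theta_0}\sum_t\{z_t'(\theta-\vartheta)\}^2/\log^2T\to_p\infty$.

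### 4.2 The Limit of Exact Tests

One would like a single test with the size of Test E and the rate of Test C. No such test exists, even in the Gaussian model
$$
y_t=\alpha+\beta x_{t-1}+v_t\varepsilon_t,\qquad x_t=(1+c/T)x_{t-1}+\nu_t,\qquad x_0=0.\tag{2}
$$
Here $(\varepsilon_t,\nu_t)$ are i.i.d. centered normal with unit variances and correlation $\varrho\in(-1,1)$. The constants $c$ and $\varrho$ may be known.

For integers $0<j\le m$, put $t_i=\lfloor iT/m\rfloor$ and
$$
\Xi_j=T^{-1/2}\Big(x_{t_i},\ \sum_{t\le t_i}(y_t-\varrho\nu_t)\Big)_{i=1,\dots,j}.
$$
Let $\mathcal P$ be the family of null models with
$$
\beta=0,\qquad\alpha=a/\sqrt T,\qquad v_t=1+(\bar v-1)\,1\{t>t_j,\ \Xi_j\in\mathcal A\},
$$
where $a\in\mathbb R$, $\bar v\ge1$, $0<j<m$, and $\mathcal A\subset\mathbb R^{2j}$ is a bounded rectangle. Volatility thus switches at most once, in response to past data. Each member of $\mathcal P$ satisfies our assumptions, and also (C1)–(C3).

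**Proposition 4.2.** *Let $\phi_T$ be any test, possibly randomized, whose rejection probability tends to $\gamma$ under each member of $\mathcal P$. Then, for all $a,b\in\mathbb R$, its rejection probability also tends to $\gamma$ in model (2) with $v_t\equiv1$, $\alpha=a/\sqrt T$ and $\beta=b/T$.*

The reason is as follows. To cancel the intercept, instruments must sum to zero. An instrument that follows a slowly moving predictor builds up an imbalance that must be undone later. The variance this costs depends on future volatility, so it cannot be budgeted in advance. The proof applies to all tests, whether or not they use instruments.

By a diagonal argument, every exact test has trivial power against $\beta=b_T/T$ for some $b_T\to\infty$. The loss of Test E therefore cannot be removed, and any test with the rate of Test C must be inexact somewhere. Diagonalizing over $c\to-\infty$ instead gives a stable design in which Test E has trivial power at the OLS rate. So the bound $\underline\delta_T$ in Proposition 4.1(c) must depend on the design.

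## 5 Conclusion

Endogenous volatility and endogenous persistent predictors can be handled together by fixing the variance of the score in advance. For the full coefficient vector this costs nothing in rate, and nothing in power in stable designs. With an unknown intercept, exact size and the OLS rate are incompatible, and an arbitrarily small concession in rate or a possibly conservative test is enough to recover the other. Finite-sample performance and the best power constant for conservative tests remain to be studied.

## Appendix: Proofs

We use two standard results. Integrability is ensured by stopping when the relevant predictable sums exceed a bound.

**(L)** Suppose that $X_t\ge0$ is adapted, $Y_t$ is predictable and nondecreasing, and $EX_\sigma\le EY_\sigma$ for all stopping times $\sigma\le T$. Then $P(\max_tX_t\ge a)\le b/a+P(Y_T\ge b)$ for $a,b>0$ (Lenglart, 1977). Hence a sum of nonnegative variables has at most the stochastic order of the sum of their conditional means. For martingale differences $\xi_t$ and $1\le p\le2$, we have $E|\sum\xi_t|^p\le2\sum E|\xi_t|^p$ (von Bahr and Esseen, 1965). So $\max_t|\sum_{s\le t}\xi_s|^p$ has at most the order of $\sum_tE(|\xi_t|^p|\mathcal F_{t-1})$.

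**(M)** If a martingale difference array satisfies the conditional Lindeberg condition and $\sum_tE(\xi_t\xi_t'|\mathcal F_{t-1})\to_pI$, then $\sum_t\xi_t\to_d\mathbb N(0,I)$ (Hall and Heyde, 1980, Corollary 3.1).

**Proof of Proposition 3.1.** Define $w_t^0$ as $w_t$, with $u_s$ in place of $\hat u_s$. By (C2), $\sum(\hat u_t-u_t)^2=o_p(T)$. Since $\sum u_t^2=O_p(T)$, we get $T^{-1}\sum|\hat u_t^2-u_t^2|\to_p0$, and so $\max_t|w_t-w_t^0|\to_p0$.

The $t$th increment of $w-w^0$ is at most $(|w_t-w_t^0|\hat u_t^2+|\hat u_t^2-u_t^2|)/(2T)$ in absolute value. Its total variation is therefore $o_p(1)$. The partial sums of $T^{-1/2}\mathrm{sign}(x_{t-1})u_t$ are uniformly $O_p(1)$. Summation by parts gives
$$
\psi_T-\frac{\beta}{\sqrt T}\sum_t w_t|x_{t-1}|=\frac1{\sqrt T}\sum_t w_t^0\,\mathrm{sign}(x_{t-1})u_t+w^0_{T+1}\zeta+o_p(1).
$$
The array $u_t/\sqrt T$ satisfies the conditional Lindeberg condition. Hence $\max_tu_t^2/T\to_p0$, and realized and conditional variances are asymptotically equal (Hall and Heyde, 1980, Theorem 2.23). Therefore
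$$
1-(w^0_{T+1})^2=\sum_t(w_t^0)^2(1-e^{-u_t^2/T})=\frac1T\sum_t(w_t^0)^2v_t^2+o_p(1).
$$
Write $\zeta$ as a sum of $T$ independent $\mathbb N(0,1/T)$ variables placed after the sample. By (M), the right side of the first display tends to $\mathbb N(0,1)$. This proves (a). Part (b) follows because $w_t\ge w_{T+1}$ and $1/w_{T+1}=O_p(1)$. ∎

Assumption 2.1 is in force until the proof of Proposition 4.2. Put $\bar e=\eta\max_t|e_t|$.

**Lemma A.1.** *We have $\bar e\to_p0$. If $k_t$ is predictable with $|k_t|\le\eta$, then $\max_t\|\sum_{s\le t}k_sk_s'(e_s^2-v_s^2)\|\to_p0$. The same holds with $u_s$ in place of $e_s$.*

*Proof.* We follow Lai and Wei (1982). Put
$$
s_t=\sum_{i\le t}z_iu_i-\theta,\qquad \ell_t=z_t'G_t^{-1}z_t\in[0,1),\qquad g_t=z_t'G_t^{-1}s_{t-1}.
$$
Then $u_t-e_t=g_t+\ell_tu_t$. Let $\mathcal Q_t=s_t'G_t^{-1}s_t=(\hat\theta_t-\theta)'G_t(\hat\theta_t-\theta)$. The Sherman–Morrison formula gives
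$$
\mathcal Q_t=\mathcal Q_{t-1}-\frac{g_t^2}{1-\ell_t}+2g_tu_t+\ell_tu_t^2 .
$$
So $\mathcal Q_t+\sum_{s\le t}g_s^2$ is dominated, in the sense of (L), by $|\theta|^2+\sum_{s\le t}\ell_sv_s^2$. Thus, for nonrandom $a_T\ge1$,
$$
\sum_t\ell_tv_t^2=O_p(a_T)\quad\Longrightarrow\quad\mathcal Q_T+\sum_t(e_t-u_t)^2=O_p(a_T).\tag{A.1}
$$
Since $1-\ell_t=\det G_{t-1}/\det G_t$, we have $\sum\ell_t\le\log\det G_T=O_p(T^{1-\kappa})$. By Hölder's inequality we may take $a_T=T^{1-\kappa^2/(2+\kappa)}$.

By (L), $\sum|u_t|^{2+\kappa}=O_p(T)$. Hence $\eta\max_t|u_t|\to_p0$ and $\sum u_t^2=O_p(T)$. Cauchy–Schwarz now gives $\eta^2\sum|e_t^2-u_t^2|\to_p0$, and so $\bar e\to_p0$. Finally, apply (L) with $p=1+\kappa/2$ to the entries of $k_tk_t'(u_t^2-v_t^2)$. The sum of conditional $p$th moments is $O_p(\eta^{2+\kappa}T)=o_p(1)$. ∎

**Lemma A.2.** *Let $k_t\in\mathbb R^q$, $t\le n$, be predictable, with $|k_t|\le\eta$ and $\sum_{t\le n}k_tk_t'e_t^2\preceq(1+\bar e^2)I$. Extend $(k_t)$ by Step 3. Then*
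$$
\sum_{t\le T}k_tk_t'v_t^2\to_pI,\qquad\sum_{t\le T}|k_t|^2=O_p(1),\qquad\sum_{t\le T}k_tu_t\to_d\mathbb N(0,I_q).
$$

*Proof.* Each completion step raises one eigenvalue that was below one by at most $\bar e^2$, and leaves the others unchanged. So $H=\sum_{t\le T}k_tk_t'e_t^2\preceq(1+\bar e^2)I$.

If $H$ has an eigenvalue below one, then $|k_t|=\eta$ for all $t>n$, and
$$
q(1+\bar e^2)\ge\mathrm{tr}\,H\ge\eta^2\sum_{t>n}e_t^2=\eta^2\sum_{t>n}v_t^2+o_p(1).
$$
The right side diverges by Assumption 2.1(b), because $\eta^2(T-n)\sim\log T$. Hence $H\to_pI$, and Lemma A.1 gives the first claim. The second follows from Assumption 2.1(b). The third follows from (M), since $\sum E(|k_tu_t|^{2+\kappa}|\mathcal F_{t-1})=O_p(\eta^{2+\kappa}T)=o_p(1)$. ∎

**Proof of Proposition 3.2.** (a) Consider the last nonzero instrument up to date $t$. The indicator in Step 2 gives
$$
H_t\preceq(2^{1-j}+\bar e^2)I\qquad\text{for }t\le n_{j-1}.\tag{A.2}
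$$
Lemma A.2 therefore applies to $(h_t)$.

(b) Put $\tilde K_j=K_jD'$, $\tilde\Gamma_t=\Gamma_tD^{-1}$ and $\tilde G_t=D'^{-1}G_tD^{-1}$. By (L), $\max_t|\sum_{s\le t}\tilde z_su_s|=O_p(1)$. For each $\epsilon>0$, it follows that
$$
D(\hat\theta_t-\theta)=\tilde G_t^{-1}\Big(\sum_{s\le t}\tilde z_su_s-D'^{-1}\theta\Big)=O_p(1)
$$
uniformly in $t\ge\epsilon T$. As $\max_t|\tilde z_t|\to_p0$, we get $\max_{t\ge\epsilon T}|e_t-u_t|\to_p0$. Also
$$
\max_t\Big\|\sum_{s\le t}\tilde z_s\tilde z_s'(u_s^2-v_s^2)\Big\|\to_p0.\tag{A.3}
$$
Indeed, Lemma A.1 handles the terms with $|\tilde z_s|\le\eta$, and Assumption 2.2(b) with (L) handles the rest. Consequently, for each fixed $j$,
$$
(\tilde K_j'\tilde K_j)^{-1}=D'^{-1}V_jD^{-1}\Rightarrow2^{j+1}\{\Omega(2^{-j})-\Omega(2^{-j-1})\}.
$$
So $\tilde K_j$ and its inverse are $O_p(1)$. By Assumption 2.2(b), the *clipped* dates in $B_j$, those with $|K_jz_t|>\eta$, contribute $o_p(1)$ to $\sum(1+v_t^2)|\tilde z_t|^2$.

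We record three facts. First, by (A.2) and Lemma A.1, uniformly in $t\in B_j$,
$$
H_t\preceq(2^{-j}+o_p(1))I+\tilde K_j\Big(\sum_{n_j<s\le t}\tilde z_s\tilde z_s'v_s^2\Big)\tilde K_j'.\tag{A.4}
$$
Second, for $t\in B_j$,
$$
\tilde\Gamma_t=\tilde K_j(\Phi_j+M_t),\qquad\Phi_j=\tilde K_j^{-1}\tilde\Gamma_{n_j},\qquad M_t=\sum_{n_j<s\le t}\lambda_s\tilde z_s\tilde z_s'.\tag{A.5}
$$
Both $\Phi_j$ and $M_t$ are symmetric and positive semidefinite, the former by (1). Third, for any set $\mathcal I$ of dates,
$$
\Big\|\sum_{t\in\mathcal I}h_t\tilde z_t'\Big\|^2\le\sum_{t\le T}|h_t|^2\sum_{t\in\mathcal I}|\tilde z_t|^2.\tag{A.6}
$$
This is always $O_p(1)$. By continuity of $Q$, it is $o_p(1)$ if $\mathcal I$ is an interval of length $o(T)$.

Fix $\epsilon>0$. By (A.4) and continuity of $\Omega$, there is $r\in(1/4,1/2)$ such that, for large $T$, $H_t\preceq I/2$ for all $t\le rT$ with probability at least $1-\epsilon$. On that event,
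$$
M_{n_1}\succeq\sum_{n_2<t\le rT}\tilde z_t\tilde z_t'-o_p(1)I,
$$
and the sum converges weakly to the positive definite matrix $Q(r)-Q(1/4)$. Hence $M_{n_1}^{-1}=O_p(1)$. By (A.5) with $j=2$, $\tilde\Gamma_{n_1}^{-1}=O_p(1)$, and so $\Phi_1^{-1}=O_p(1)$. By (A.5) with $j=1$,
$$
\max_{n_1\le t\le n}\|\tilde\Gamma_t^{-1}\|=O_p(1).\tag{A.7}
$$
Since $\tilde\Gamma_T=\tilde\Gamma_n+o_p(1)$ by (A.6), part (b) follows.

(c) Replacing $D$ by $\Omega^{1/2}D$, we may assume $\Omega=I$. Then $\tilde K_j'\tilde K_j\to_pI$ for each fixed $j$. By (A.4), $H_t\preceq(t/T+o_p(1))I$ uniformly on $B_j$. Hence $\lambda_t=1$ on $B_j$, except at clipped dates and on a final stretch of length $o_p(T)$. Therefore, uniformly on $B_j$,
$$
M_t=\frac{t-n_j}{T}Q+o_p(1).
$$
For the same reason, using (L) for the second relation,
$$
\sum_{B_j}h_th_t'v_t^2\to_p2^{-j}I,\qquad\sum_{B_j}h_tu_t=\tilde K_j\sum_{B_j}\tilde z_tu_t+o_p(1).
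$$

Next we show that the rotations settle down. For $j\ge2$, put $\Psi=\Phi_j+M_{n_{j-1}}$ and $U=\tilde K_{j-1}^{-1}\tilde K_j$. The matrix $\Psi$ is symmetric, and it and its inverse are $O_p(1)$. Moreover, $U'U\to_pI$ and $\Phi_{j-1}=U\Psi$. As $\Phi_{j-1}$ is symmetric,
$$
\Phi_{j-1}^2=\Psi U'U\Psi=\Psi^2+o_p(1).
$$
Continuity of the positive semidefinite square root gives $\Phi_{j-1}=\Psi+o_p(1)$, and so $U\to_pI$. Thus $\tilde K_j=\tilde K_1+o_p(1)$ for each fixed $j$.

The dates $t\le n_J$ contribute at most $d2^{-J}+o_p(1)$ to $\sum|h_t|^2v_t^2$, by (A.2). Their contribution to $\tilde\Gamma_t$ is small for large $J$, by (A.6). Letting $J\to\infty$, we get $H_n\to_pI$, so the completion has conditional variance $o_p(1)$. We also get
$$
\max_{t\le T}\Big\|\tilde\Gamma_t-\frac tT\tilde K_1Q\Big\|\to_p0,\qquad S_T=\tilde K_1\sum_t\tilde z_tu_t+o_p(1).\tag{A.8}
$$
Hence $D(\tilde\theta-\theta)=Q^{-1}\sum_t\tilde z_tu_t+o_p(1)$, which is also the expansion of OLS. Finally, $\tilde\Gamma_T'\tilde\Gamma_T\to_pQ^2$, as required when $\Omega=I$. ∎

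**Proof of Corollary 3.3.** Parts (a) and (b) follow from $\sum h_t(y_t-z_t'\vartheta)=S_T+\Gamma_T(\theta-\vartheta)$. For (c), (A.3) and $\max_t|\hat u_t-u_t|\to_p0$ show that White's estimator is consistent. The two statistics are the squared distances of $D\tilde\theta$ and $D\hat\theta_{\mathrm{OLS}}$ from $D\Theta_0$, in norms whose matrices both tend to $Q\Omega^{-1}Q$. The two points differ by $o_p(1)$, and the distances are $O_p(1)$. ∎

**Proof of Proposition 4.1.** By (A.2), Lemma A.2 applies to $(k_t)$.

(a) Under $H_0$,
$$
R_T=\sum_tk_tu_t-\Big(\sum_tk_tz_{2t}'\Big)(\bar\theta_2-\theta_2).
$$
By Assumption 4.1, $G_{2T}^{1/2}(\bar\theta_2-\theta_2)=G_{2T}^{-1/2}(\sum z_{2t}u_t-\theta_2)=O_p(1)$. Next, $\sum_{t\le n}k_tz_{2t}'=A_{\tau-1}$, and $\|A_{\tau-1}G_{2T}^{-1/2}\|\le\delta$ because $G_{2t}$ is increasing. Cauchy–Schwarz and Assumption 4.1 give $\sum_{t>n}k_tz_{2t}'G_{2T}^{-1/2}\to_p0$. Hence
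$$
R_T=\sum_tk_tu_t+o_p(1)\to_d\mathbb N(0,I_q).
$$
Since $W_T=O_p(1)$, Test E has limiting size $\gamma$.

For Test C, let $\mathcal B=\{\tau\le n_1\}\in\mathcal F_{n_1}$ and $\gamma^+=P(\chi^2_q>2cv)$. Put
$$
S^\circ=\sum_{t\le n_1}k_tu_t,\qquad \Sigma=I-\sum_{t\le n_1}k_tk_t'e_t^2\succeq(\tfrac12-\bar e^2)I.
$$
Then $R_T=S^\circ+\Sigma^{1/2}Z_T+o_p(1)$, where $Z_T=\Sigma^{-1/2}\sum_{t>n_1}k_tu_t$. By Lemmas A.1 and A.2, the conditions of (M) hold for $Z_T$. They also hold for the statistic $S_T^+$ built from the observations $t>n_1$.

These conditions survive conditioning on any events in $\mathcal F_{n_1}$ whose probabilities are bounded away from zero. So each of $Z_T$ and $S_T^+$ is asymptotically standard normal and independent of $(1_{\mathcal B},S^\circ,\Sigma)$.

For standard normal $Z$, fixed $s$ and fixed $\Sigma\succeq I/2$, the inequality of Anderson (1955) gives
$$
P(|s+\Sigma^{1/2}Z|^2>cv)\ge P(|\Sigma^{1/2}Z|^2>cv)\ge\gamma^+.
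$$
Since $W_T^+\le|S_T^+|^2$, passing to weakly convergent subsequences yields
$$
P(\mathcal B,\,W_T^+>cv^+)\le\gamma^+P(\mathcal B)+o(1)\le P(\mathcal B,\,|R_T|^2>cv)+o(1).
$$
Adding $P(\mathcal B^c,|R_T|^2>cv)$ to both sides proves the claim.

(b) The claim for Test E follows from Corollary 3.3(b). The observations $t>n_1$ form a regular design with the same $D$, so $W_T^+\to_p\infty$ when $\Lambda_T\to\infty$. It remains to show that $|R_T|$ diverges on $\mathcal B^c$.

Let $\Pi$ be the orthogonal projection onto $\mathcal L=D\Theta_0$. From the definitions,
$$
\|A_tG_{2t}^{-1/2}\|=\sup_{0\ne b\in\mathcal L}\frac{|N'\tilde\Gamma_tb|}{(b'\tilde G_tb)^{1/2}}.\tag{A.9}
$$
Put $C=N'\tilde\Gamma_{\tau-1}$ and $b=D(\theta-\bar\theta)$. The argument of (A.6) gives $\sum_tk_t\tilde z_t'=C+o_p(1)$, and so
$$
R_T=\sum_tk_tu_t+(C+o_p(1))\,b.
$$
The estimator $\bar\theta$ is the projection of $\hat\theta_T$ onto $\Theta_0$ in the norm given by $G_T$. Hence $|b|=O_p(1+\Lambda_T)$, while $|(I-\Pi)b|=\Lambda_T$ exactly.

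By (A.9), $C\Pi=O_p(\delta)$. On $\mathcal B^c$, (A.7) gives $(CC')^{-1}=O_p(1)$. Therefore $C$ maps the $q$-dimensional space $\mathcal L^\perp$ onto $\mathbb R^q$ with an inverse that is $O_p(1)$. On $\mathcal B^c$ we conclude that
$$
\Lambda_T\le O_p(1)\{|R_T|+O_p(1)+o_p(1+\Lambda_T)\},
$$
so $|R_T|$ diverges there.

(c) Take $\Omega=I$ again. Let $\omega_T$ be the maximum in (A.8) plus $\max_t\|\sum_{s\le t}\tilde z_s\tilde z_s'-(t/T)Q\|$. Since $\omega_T\to_p0$, there is a nonrandom $\underline\delta_T\to0$ with $T\underline\delta_T\to\infty$ and $\omega_T=o_p(\underline\delta_T^3)$. Let $\delta\ge\underline\delta_T$.

As $N'\tilde\Gamma_{t_0}\Pi=0$, we have $\|N'\tilde K_1Q\Pi\|\le\omega_TT/t_0$. It follows that $\max_t\|N'\tilde\Gamma_t\Pi\|=o_p(\delta^2)$. For $t>t_0$, we have $\tilde G_t\succeq\delta Q-\omega_TI$. So (A.9) is $o_p(\delta^{3/2})$ uniformly, and $\tau=n+1$ with probability tending to one.

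Now $H_{t_0}\to_p0$ by (A.2), and $H_n\to_pI$. Hence the completion of $(k_t)$ is negligible. Since $b=O_p(1)$,
$$
R_T=N'g+o_p(1),\qquad g=S_T+\tilde\Gamma_Tb=O_p(1).
$$
The statistic $W_T$ is the squared distance of $g$ from the $(d-q)$-dimensional space $\tilde\Gamma_T\mathcal L$. The $q$ orthonormal columns of $N$ are asymptotically orthogonal to that space. Therefore
$$
|R_T|^2=W_T+o_p(1)=W_T^{\mathrm{OLS}}+o_p(1),
$$
and $\delta W_T\to_p0$. Subsequential limits of $W_T^{\mathrm{OLS}}$ are noncentral $\chi^2$, so they have no atom at $cv$. ∎

**Proof of Proposition 4.2.** Write $\phi=\phi_T\in[0,1]$ for the probability of rejection given the data, and put $\varsigma^2=1-\varrho^2$. We say that the *mean* is $\mu_t$ if $y_t=\mu_t/\sqrt T+v_t\varepsilon_t$. Given the past and $\nu_t$,
$$
y_t\sim\mathbb N(\mu_t/\sqrt T+v_t\varrho\nu_t,\ v_t^2\varsigma^2).
$$
The law of $(x_t)$ does not depend on the mean or the volatility. Let $E$ denote expectation under mean zero and unit volatility.

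Fix $m$, with $t_i$ as in Section 4.2. Under unit volatility, the likelihood ratio of mean $a$ against mean zero on $(t_i,t_j]$ is
$$
L^a_{i,j}=\exp\Big\{\frac{a}{\varsigma^2\sqrt T}\sum_{t_i<t\le t_j}(y_t-\varrho\nu_t)-\frac{a^2(t_j-t_i)}{2\varsigma^2T}\Big\}.
$$
Let $\mathcal G_j$ be the class of Borel functions $g(\Xi_j)$ with $|g(\xi)|\le Ce^{C|\xi|}$ for some $C$, and let $\mathcal G_0$ be the constants. Up to a factor tending to one, which we suppress, $L^a_{i,j}$ and its reciprocal belong to $\mathcal G_j$.

*Step 1. For $0\le j\le m$, $a\in\mathbb R$ and $g\in\mathcal G_j$,*
$$
E[g(L^a_{j,m}-1)\phi]\to0.\tag{A.10}
$$
This is trivial for $j=m$. For $j=0$ it is the hypothesis with $\bar v=1$. Let $0<j<m$. Write $E^{\bar v}_{a,a'}$ for expectation with mean $a$ and unit volatility up to $t_j$, and with mean $a'$ and volatility $\bar v$ afterwards. The hypothesis gives
$$
E^{\bar v}_{a,a}[1\{\Xi_j\in\mathcal A\}\phi]+E^1_{a,a}[1\{\Xi_j\notin\mathcal A\}\phi]\to\gamma,\qquad E^1_{a,a}[\phi]\to\gamma .
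$$
Hence $(E^{\bar v}_{a,a}-E^1_{a,a})[g\phi]\to0$ when $g$ is the indicator of a bounded rectangle.

Under both laws, $\Xi_j$ has the same Gaussian distribution, whose mean and covariance converge to those of a nondegenerate one. Each $g\in\mathcal G_j$ is therefore approximated in $L^1$, uniformly for large $T$, by linear combinations of such indicators. So the convergence holds for all $g\in\mathcal G_j$. Applying it to $g/L^a_{0,j}$ gives
$$
(E^{\bar v}_{0,a}-E^1_{0,a})[g\phi]\to0\qquad\text{for every }a,\text{ including }a=0.
$$
Given the data up to $t_j$, the Kullback–Leibler divergence between the laws behind $E^{\bar v}_{0,a}$ and $E^{\bar v}_{0,0}$ is at most $a^2/(2\varsigma^2\bar v^2)$. By Pinsker's inequality,
$$
\limsup_T\big|(E^1_{0,a}-E^1_{0,0})[g\phi]\big|\le\frac{|a|}{2\varsigma\bar v}\,\limsup_TE|g| .
$$
Letting $\bar v\to\infty$ proves (A.10).

*Step 2. Piecewise constant means.* For $j<m$, apply (A.10) at $j$ to $g$, and at $j+1$ to $gL^a_{j,j+1}$. Subtracting gives
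$$
E[g(L^a_{j,j+1}-1)\phi]\to0\qquad\text{for }g\in\mathcal G_j.\tag{A.11}
$$
Let $f$ be a Borel function with finitely many values. Put $a_j=f(x_{t_j}/\sqrt T)$, and let $\mu_t^*=a_j$ on $(t_j,t_{j+1}]$. Under mean $\mu^*$ and unit volatility, the rejection probability is $E[\phi\prod_{j<m}L^{a_j}_{j,j+1}]$.

Apply (A.11) with $g=1\{a_j=a\}\prod_{i<j}L^{a_i}_{i,i+1}$, and sum over the values $a$ of $f$. Doing so for $j=m-1,\dots,0$ removes the factors one at a time. The rejection probability is thus $E\phi+o(1)$, which tends to $\gamma$.

*Step 3. Approximation.* The alternative in the proposition has mean $\mu_t=a+bx_{t-1}/\sqrt T$. Its Kullback–Leibler divergence from the law with mean $\mu^*$ is
$$
\frac{1}{2\varsigma^2T}\sum_tE(\mu_t-\mu_t^*)^2.
$$
For a constant $C$ depending only on $c$, we have $Ex_t^4\le CT^2$, and $E(x_{t-1}-x_{t_j})^2\le CT/m$ for $t\in(t_j,t_{j+1}]$. Take $m$ large, and let $f$ be a truncated and rounded version of $\xi\mapsto a+b\xi$. The upper limit of the divergence is then as small as we wish. Pinsker's inequality and Step 2 complete the proof. ∎
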